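\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Lefschetz theorem for hyperbolic slices and the homology of symmetric semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic slice is the set of monic real-rooted polynomials of degree $n$ whose coefficients satisfy $k$ linear conditions. Degree principles assert that such slices, and the related symmetric semi-algebraic sets, contain points with few distinct roots or coordinates. We extend this to homotopy groups. Let $\B_r$ consist of the points whose ordered coordinates have multiplicities $(1,m_1,1,m_2,\dots,1,m_r)$ or a coarsening of such a pattern. If $X\subseteq\R^n$ is defined by polynomials of any degree in $k$ linear combinations of elementary symmetric polynomials, then the inclusion of $X\cap\B_r$ in $X$ is $(r-k-1)$-connected, and so is the inclusion of the orbit spaces. Analogous theorems hold for any $k$ power sums and for any $k$ complete homogeneous symmetric polynomials. For fixed $k$ and $\ell$, the integral homology of all these sets in dimensions up to $\ell$ can therefore be computed in polynomial time, with no bound on the degrees. The restriction on the dimension is essential: a slice given by one linear condition can have exponentially large Betti numbers, and computing its Euler characteristic is $\#\mathsf P$-hard.
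\end{abstract}
\maketitle

\section{Introduction}

A real polynomial in one variable is hyperbolic if it has no non-real root. By the work of Arnold \cite{Arn}, Givental \cite{Giv} and Kostov \cite{Kos}, the monic hyperbolic polynomials of degree $n$ with $k$ prescribed leading coefficients form a set that is empty or contractible. Riener and Schabert \cite{RS} allowed $k$ arbitrary linear conditions on the coefficients and called the resulting sets \emph{hyperbolic slices}. They proved that the local extreme points of a slice have at most $k$ distinct roots, and they noticed that slices can be disconnected and unbounded. They asked what the topology of slices is, and whether it leads to efficient algorithms for the homology of the associated symmetric semi-algebraic sets. They also proposed studying other generators of the ring of symmetric polynomials. These are the questions treated here.

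\noindent The degree principle of Timofte \cite{Tim,Rie12} and its sparse versions \cite{Rie16,RS} produce points with few distinct coordinates in a symmetric set. They do not tell how these points are connected to each other. Topological results are known mainly for sets defined by symmetric polynomials of bounded degree. For those, Basu and Riener gave polynomial time algorithms for the Euler characteristic \cite{BR17}, the Betti numbers of the orbit space \cite{BR18} and the first $\ell$ Betti numbers of the set itself \cite{BR22}, and Riener, Schabert and Vu \cite{RSV} treated connectivity queries. The last three results rest on the contractibility theorem quoted above, which fails for general slices. Basu and Perrucci \cite{BP} bounded the number of components of a multi-affine hypersurface in terms of its degree.

\noindent Our main result, Theorem \ref{thm:main}, is an analogue of the Lefschetz hyperplane theorem in which degrees play no role. The hyperplane section is replaced by the \emph{alternating skeleton} $\B_r$, which consists of the points whose ordered coordinates have the form
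\[
(y_1,\ a_1,\dots,a_1,\ y_2,\ a_2,\dots,a_2,\ \dots,\ y_r,\ a_r,\dots,a_r).
\]
We prove that the pair $(X,X\cap\B_r)$ and the corresponding pair of orbit spaces are $(r-\kappa)$-connected. Here $\kappa=k+1$ if $X$ is defined by polynomials in $k$ linear combinations of elementary symmetric polynomials, which covers all hyperbolic slices. We can take $\kappa=2k+2$ if $X$ is defined by polynomials in any $k$ power sums, or in any $k$ complete homogeneous symmetric polynomials. No smoothness, genericity or compactness is assumed. The choice of skeleton matters. The more obvious statement, with all points having at most $m$ distinct coordinates in place of $\B_r$, is false for every $m$ with $2\le m\le n/2$, already for connected components (Proposition \ref{prop:sharp}).

\noindent Since $\B_r$ has dimension at most $2r$, the theorem has algorithmic consequences. For fixed $\kappa$ and $\ell$, the integral homology of $X$ and of its orbit space in dimensions up to $\ell$ can be computed in polynomial time (Theorem \ref{thm:alg}). This removes the degree bound from the polynomial time result of \cite{BR22}. We also show that one cannot go further unless $\#\mathsf P$ is computable in polynomial time: the Euler characteristic is $\#\mathsf P$-hard to compute for slices of codimension one (Theorem \ref{thm:hard}), in contrast with \cite{BR17}.

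\noindent Our proof follows the plan of Andreotti and Frankel \cite{AF} and bounds Morse indices. Equivariant Morse theory was applied to symmetric sets of bounded degree in \cite{BR15}, where critical points have few distinct coordinates. In our situation they can have as many as $n/2$, and we show that the corresponding handles nevertheless contribute only in high dimensions. Alternating multiplicities go back to Arnold \cite{Arn} and Meguerditchian \cite{Meg}; see also \cite{LS}. They were used in \cite{BR18} to model orbit spaces in bounded degree. The use of mirrored spaces in our algorithm is taken from \cite{BR22}.

\medskip
\paragraph{\bf Outline:} Section \ref{sec:skel} introduces the skeleton and proves a connectivity theorem for symmetric Morse functions. Section \ref{sec:sets} derives the main theorem and the algorithm. Section \ref{sec:ex} analyses a family of slices of codimension one, which yields the lower bounds. Section \ref{sec:con} lists open questions.

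\medskip
\paragraph{\bf Notation:} We fix $n\ge2$. The elementary symmetric polynomials, power sums and complete homogeneous symmetric polynomials in $n$ variables are $e_a$, $p_a$ and $h_a$. The Vieta map $\Gamma=(e_1,\dots,e_n)$ is a homeomorphism from the chamber $\W=\{x_1\le\dots\le x_n\}$ onto the set $\H$ of coefficient vectors of hyperbolic polynomials. A slice is a set $\H_L(a)=\H\cap L^{-1}(a)$ with $L:\R^n\to\R^k$ linear. We identify the orbit space of a symmetric set $X$ with $X\cap\W$, and $\C$ always denotes either $\R^n$ or $\W$. A pair $(X,Y)$ is \emph{$q$-connected} if every map $(D^i,S^{i-1})\to(X,Y)$ with $0\le i\le q$ is homotopic, as a map of pairs, to a map into $Y$. In that case $H_i(Y)\to H_i(X)$ is bijective for $i<q$ and surjective for $i=q$.

\section{The alternating skeleton}\label{sec:skel}

The hyperplanes $x_i=x_j$ divide $\R^n$ into relatively open cones, which we call \emph{faces}. The \emph{blocks} of $x$ are the maximal sets of indices on which $x$ is constant. Let $x^\uparrow\in\W$ be the increasing rearrangement of $x$. The set of \emph{cuts} of $x$ is
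\[
C(x)=\{i\in\{1,\dots,n-1\} : x^\uparrow_i<x^\uparrow_{i+1}\}.
\]
We write $\A_m$ for the set of points with at most $m$ distinct coordinates.

\begin{definition}
For $r\ge1$, the \emph{alternating skeleton} $\B_r$ is the set of all $x\in\R^n$ such that $x^\uparrow$ can be divided into at most $r$ consecutive segments, each of which is constant after its first entry.
\end{definition}

It is a symmetric union of closed faces, and $\A_r\subseteq\B_r\subseteq\A_{2r}$. Membership can be tested greedily. For $E\subseteq\{1,\dots,n-1\}$ put $g_1(E)=0$, and let $g_{t+1}(E)$ be the least element of $E$ that is at least $g_t(E)+2$, or $\infty$ if there is none. Let $G(E)$ be the set of finite terms of this sequence.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item If $E'\subseteq E$, then $g_t(E')\ge g_t(E)$ for all $t$.
\item Let $G=G(E_0)$ for some $E_0$. Then $G(E)=G$ if and only if $G\setminus\{0\}\subseteq E\subseteq G\cup(G+1)$.
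\item We have $x\in\B_r$ if and only if $|G(C(x))|\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements follow by induction on $t$. A segment starting at index $g+1$ permits cuts at $g$ and $g+1$ only. So $x\in\B_r$ exactly when $C(x)\cup\{0\}$ is covered by at most $r$ pairs $\{g,g+1\}$ with $g\ge0$. The pairs with $g\in G(C(x))$ form a cover, and no pair contains two elements of $G(C(x))$.
\end{proof}

\begin{example}
The point $(1,2,2,2,3,5,5,5)$ has $G=\{0,4\}$ and lies in $\B_2$. The point $(1,1,2,2,3,3,3,3)$ has fewer distinct coordinates, but it has $G=\{0,2,4\}$ and does not lie in $\B_2$.
\end{example}

By a \emph{symmetric function} we mean $\Phi=g\circ\Gamma$ with $g:\R^n\to\R$ smooth, possibly restricted to a symmetric open set. For a point $x$ with blocks $J_1,\dots,J_\rho$, let $V_0$ be the space of vectors that are constant on each block. For $t\ge1$, let $V_t$ be the space of vectors supported on $J_t$ with coordinate sum zero. Then $\R^n=V_0\oplus\dots\oplus V_\rho$.

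\begin{lemma}\label{lem:hess}
Let $x$ be a critical point of $\Phi=g\circ\Gamma$. Put $\gamma_t=dg_{\Gamma(x)}(\partial_i\partial_j\Gamma(x))$ for distinct $i,j\in J_t$, and $\gamma_t=0$ if $|J_t|=1$. Then
\begin{equation}\label{eq:hess}
\Hess\Phi_x(v)=\Hess g_{\Gamma(x)}(d\Gamma_xv)+\sum_{t=1}^\rho\gamma_t\Big(\big(\sum_{i\in J_t}v_i\big)^2-\sum_{i\in J_t}v_i^2\Big).
\end{equation}
The spaces $V_0,\dots,V_\rho$ are mutually orthogonal for this form, and on $V_t$ with $t\ge1$ it equals $-\gamma_t|v|^2$.
\end{lemma}
\begin{proof}
The polynomial $F=dg_{\Gamma(x)}\circ\Gamma$ is symmetric and multi-affine, and $dF_x=d\Phi_x=0$. By the chain rule, $\Hess\Phi_x$ is the first term of \eqref{eq:hess} plus $\Hess F_x$. We have $\partial_i^2F=0$ and $\partial_iF-\partial_jF=(x_j-x_i)\partial_i\partial_jF$. Hence $\partial_i\partial_jF(x)=0$ whenever $x_i\ne x_j$, which gives \eqref{eq:hess}. The last assertion follows because $d\Gamma_x$ vanishes on $V_t$ for $t\geq 1$.
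\end{proof}

\begin{definition}
Let $x$ be a non-degenerate critical point of a symmetric function. A block $J_t$ is \emph{descending} if $\gamma_t>0$. Let $\sigma(x)$ be the number of blocks that are not descending, and let $d(x)$ be the index of the Hessian on $V_0$. A symmetric Morse function has \emph{defect at most $\kappa$} if $\sigma(x)\le d(x)+\kappa$ at all of its critical points.
\end{definition}

Choose a splitting $V_0=V_0^-\oplus V_0^+$ into a negative and a positive definite part, orthogonal for the Hessian. Let $V^-$ be the sum of $V_0^-$ and the $V_t$ of the descending blocks, and let $V^+$ be the sum of $V_0^+$ and the other $V_t$. These are the negative and positive spaces at $x$.

\begin{lemma}\label{lem:generic}
Let $q$ stand for one of $e,p,h$, and let $\Phi$ be a symmetric function. Then $\Phi_u=\Phi+u_1q_1+\dots+u_nq_n$ is a Morse function for almost all $u\in\R^n$.
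\end{lemma}
\begin{proof}
We have $(q_1,\dots,q_n)=Q\circ\Gamma$ for a polynomial automorphism $Q$. Fix a face with $\rho$ blocks and a point $x$ in it, with distinct coordinates $a_1,\dots,a_\rho$, and put $f=\prod_i(T-x_i)$. The vectors $\partial_i\Gamma(x)$, one for each block, correspond up to sign to the polynomials $f/(T-a_s)$. For distinct $i,j\in J_t$, the vector $\partial_i\partial_j\Gamma(x)$ corresponds to $f/(T-a_t)^2$. These $\rho+1$ polynomials are linearly independent.

In particular $Q\circ\Gamma$ immerses the face. By Sard's theorem, the restriction of $\Phi_u$ to the face is Morse for almost all $u$. This gives non-degeneracy on $V_0$. For a block with $|J_t|\ge2$, the conditions that $x$ is critical for $\Phi_u$ and that $\gamma_t=0$ are $\rho+1$ independent affine conditions on $u$. The pairs $(x,u)$ satisfying them form a manifold of dimension $n-1$, whose projection to $u$ has measure zero.
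\end{proof}

We need the usual attachment of cells, with control over the faces.

\begin{lemma}\label{lem:handle}
Let $c$ be a critical value of a symmetric Morse function $\Phi$, and let $\varepsilon>0$ be small. Assume that $\Phi^{-1}[c-\varepsilon,c+\varepsilon]$ is compact, or that $\Phi$ is defined on $\R^n$ and $|\nabla\Phi|$ is bounded away from zero outside a compact part of this set. Then $\{\Phi\le c+\varepsilon\}$ deformation retracts onto the space obtained from $\{\Phi\le c-\varepsilon\}$ by attaching disjoint discs $D_x$, one for each critical point $x$ of value $c$. The deformation preserves every closed face. The disc $D_x$ is parametrized by a ball in $V^-$, in such a way that the point with parameter $v$ lies in the same face as $x+v$.
\end{lemma}
\begin{proof}
The equivariant Morse lemma \cite[\S4]{Was} gives a chart at $x$ which is equivariant for the stabilizer of $x$, has the identity as derivative, and transforms $\Phi$ into $c+\frac12\Hess\Phi_x$. This chart preserves each wall through $x$ and each side of such a wall, and hence each face. We transport the chart along the orbit of $x$.

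Now follow the proof of \cite[Theorem 3.2]{Mil}; see \cite{Pal} for the non-compact case. It uses two kinds of deformation. The first moves points along gradient lines of $S_n$-invariant functions. Such a flow preserves all walls and therefore all faces. The second takes place in the charts and multiplies the $V^+$-component by a factor in $[0,1]$. It preserves closed faces, because the face of $x+v$ depends only on the components of $v$ in $V_1,\dots,V_\rho$, and each of these spaces lies in $V^-$ or in $V^+$.
\end{proof}

The next lemma is the reason for using $\B_r$.

\begin{lemma}\label{lem:local}
Let $x\in\C$ be a non-degenerate critical point with $\sigma(x)\le d(x)+\kappa$. Put $D=D_x\cap\C$ and $\partial D=\partial D_x\cap\C$. Then $\big(D,\ \partial D\cup(D\cap\B_r)\big)$ is an $(r-\kappa)$-connected CW pair.
\end{lemma}
\begin{proof}
By symmetry we may assume $x\in\W$. Put $C=C(x)$ and $d=d(x)$. Let $U$ be the set of $i$ such that $i$ and $i+1$ belong to the same descending block.

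The faces near $x$ divide the sum of the descending $V_t$ into a simplicial fan. It is the cone over the Coxeter complex $\Sigma$ of the product of the symmetric groups of the descending blocks. Each simplex of $\Sigma$, including the empty one, has a type $I\subseteq U$, namely its set of new cuts, and it lies in a unique chamber $w$ of minimal length. This identifies the simplices with the pairs $(w,I)$ such that $\Des(w)\subseteq I\subseteq U$, where $\Des(w)$ is the descent set of $w$. The face of $(w,I)$ of type $I'$ is $(w,I')$ if $\Des(w)\subseteq I'$, and otherwise it is $(w',I')$ with $w'$ shorter than $w$; see \cite{Bjo}. If $\C=\W$, we keep only the simplices with $w=\mathrm{id}$.

Let $\Delta$ be the cone over $\Sigma$, and let $\langle w,I\rangle$ be the cone over $(w,I)$. This is a simplex of dimension $|I|$ whose interior points have cut set $C\cup I$. Let $\Delta'$ be the subcomplex formed by $\Sigma$ and all $\langle w,I\rangle$ with $|G(C\cup I)|\le r$. Radial scaling identifies the pair in the lemma with the product $(D^d,S^{d-1})\times(\Delta,\Delta')$. It therefore suffices to build $\Delta$ from $\Delta'$ by inverse collapses and by attaching simplices of dimension at least $r+1-\kappa-d$.

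Group the simplices $\langle w,I\rangle$ outside $\Delta'$ according to $w$ and $G=G(C\cup I)$. By Lemma \ref{lem:greedy}(2), each class is an interval $I_{\min}\subseteq I\subseteq I_{\max}$ with
\[
I_{\max}\setminus I_{\min}=\big((G+1)\cap U\big)\setminus\Des(w).
\]
Add the classes in order of increasing length of $w$ and, for fixed $w$, in decreasing lexicographic order of $(g_1,g_2,\dots)$. By Lemma \ref{lem:greedy}(1) and the description of faces above, every face of $\langle w,I_{\max}\rangle$ outside the class is present when the class is added. If $I_{\min}\ne I_{\max}$, adding the class is thus an inverse collapse. Otherwise the class is a single simplex $\langle w,I\rangle$, attached along its boundary, and
\begin{equation}\label{eq:single}
(G+1)\cap U\subseteq\Des(w)\subseteq I.
\end{equation}

In this case we assign to each $g\in G$ an element of $I$ or a non-descending block. If $g\in I$, we assign $g$ itself. Otherwise $g\in C\cup\{0\}$, so a block of $x$ starts at index $g+1$. If that block is not descending, we assign it to $g$. If it is descending, it has at least two elements, so $g+1\in U$. Then $g+1\in I$ by \eqref{eq:single}, and we assign $g+1$. The assignment is injective, because the pairs $\{g,g+1\}$ are disjoint. Hence $|I|+\sigma(x)\ge|G|\ge r+1$, and $|I|\ge r+1-\kappa-d$.
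\end{proof}

\begin{theorem}\label{thm:morse}
Let $\Phi$ be a symmetric Morse function of defect at most $\kappa$, and let $c$ be a regular value for which $\Omega=\{\Phi\le c\}$ is compact. Then $(\Omega\cap\C,\ \Omega\cap\C\cap\B_r)$ is $(r-\kappa)$-connected. Moreover, every component of $\Omega$ meets $\A_\kappa$.
\end{theorem}
\begin{proof}
We use induction on the number of critical values below $c$, starting with the empty set. Between critical values the pair does not change, since the gradient flow preserves faces. At a critical value, let $\Omega^-$ be the part in $\C$ of the lower sublevel set, and let $D$ be the part in $\C$ of the attached discs. By Lemma \ref{lem:handle}, the new pair is homotopy equivalent to the composite inclusion
\[
(\Omega^-\cap\B_r)\cup(D\cap\B_r)\ \subseteq\ \Omega^-\cup(D\cap\B_r)\ \subseteq\ \Omega^-\cup D.
\]
The first inclusion arises from $\Omega^-\cap\B_r\subseteq\Omega^-$ by attaching the same CW pair to both spaces. The second is a pushout of the pairs in Lemma \ref{lem:local}. Homotopy pushouts preserve the connectivity of maps, so both inclusions are $(r-\kappa)$-connected.

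Every component of $\Omega$ contains a local minimum $x$. There $d(x)=0$ and no block is descending, so $x$ has at most $\kappa$ blocks.
\end{proof}

\section{Topology of symmetric semi-algebraic sets}\label{sec:sets}

\subsection{Thin sets}
The following definition records what is needed to apply Theorem \ref{thm:morse}. The proposition after it supplies the examples.

\begin{definition}
A set $X\subseteq\R^n$ is \emph{$\kappa$-thin} if $X=\Lambda^{-1}(S)$ for a semi-algebraic set $S\subseteq\R^N$ and a map $\Lambda:\R^n\to\R^N$, given by symmetric polynomials, with the following property. There is a non-negative proper symmetric polynomial $\omega$ such that, for every smooth $\psi:\R^N\to\R$ and every bounded symmetric open set $O$, the function $\psi\circ\Lambda+\omega$ is a uniform limit on $O$ of symmetric Morse functions on $O$ of defect at most $\kappa$.
\end{definition}

Let $l_1,\dots,l_k$ be linear forms in the coordinates $Z_1,\dots,Z_n$ of coefficient space. As in \cite{RS}, a polynomial in $l_1\circ\Gamma,\dots,l_k\circ\Gamma$ is called \emph{$(l_1,\dots,l_k)$-sufficient}. A polynomial $f_0+f_1e_1+\dots+f_ne_n$ with sufficient $f_i$ is called \emph{$(l_1,\dots,l_k)$-quasi-sufficient}.

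\begin{proposition}\label{prop:thin}
Let $X$ be defined by a Boolean combination of sign conditions on symmetric polynomials $F_1,\dots,F_s$. Then $X$ is $\kappa$-thin in each of the following cases.
\begin{enumerate}
\item All $F_j$ are $(l_1,\dots,l_k)$-sufficient, and $\kappa=k+1$.
\item All $F_j$ are $(l_1,\dots,l_k)$-quasi-sufficient, and $\kappa=k+s+1$.
\item All $F_j$ have degree at most $d$, where $d\ge2$, and $\kappa=\min\{d,\lfloor d/2\rfloor+s\}$.
\item All $F_j$ are polynomials in $p_{a_1},\dots,p_{a_k}$, or all are polynomials in $h_{a_1},\dots,h_{a_k}$, for arbitrary positive integers $a_i$, and $\kappa=2k+2$.
\end{enumerate}
In (1) and (2), $\kappa$ can be lowered by one if $Z_1$ lies in the span of the $l_i$.
\end{proposition}
\begin{proof}
(1), (2): Write $\Lambda=(F_1,\dots,F_s)=P\circ\Gamma$ and take $\omega=p_2=e_1^2-2e_2$. Every $z\in\R^n$ lies on an affine subspace of codimension at most $\kappa$ on which $P$ and $Z_1$ are constant. In case (1), fix $l_1,\dots,l_k$ and $Z_1$. In case (2), this makes the $s$ components of $P$ affine, and we fix them as well. The function
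\[
g=\psi\circ P+Z_1^2-2Z_2+u_1Z_1+\dots+u_nZ_n
\]
is affine on this subspace. So $\Hess g_z$ vanishes on a linear subspace $E_z$ of codimension at most $\kappa$.

By Lemma \ref{lem:generic}, $\Phi=g\circ\Gamma$ is Morse for suitable arbitrarily small $u$. Let $x$ be a critical point. The vectors $v\in V_0$ that vanish on the descending blocks and satisfy $d\Gamma_xv\in E_{\Gamma(x)}$ form a space of dimension at least $\sigma(x)-\kappa$. On this space \eqref{eq:hess} is non-positive, since the first term is zero and only blocks with $\gamma_t\le0$ contribute to the second. The space therefore meets $V_0^+$ trivially, and $d(x)\ge\sigma(x)-\kappa$.

(3): A symmetric polynomial of degree at most $d$ involves only the $e_a$ with $a\le d$, and it is affine in those with $a>d/2$. Now apply (1) and (2).

(4): Let $q$ stand for $p$ or $h$, and put $\Lambda=(q_{a_1},\dots,q_{a_k})$. Let $c$ be the least positive integer not among the $a_i$. Choose an even $b$ larger than $n$, $c$ and all $a_i$, and put $\omega=q_b$. This is a positive definite form, for $q=h$ by Hunter's theorem \cite{Hun}. Fix a small $\delta>0$. By Lemma \ref{lem:generic},
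\[
\Phi=\psi\circ\Lambda+q_b+\delta q_c+u_1q_1+\dots+u_nq_n
\]
is Morse for suitable arbitrarily small $u$. We show that, for small $u$, its critical points in $O$ have at most $2k+2$ blocks.

At each point $x$ we have $d\Phi_x=\sum_{a\le b}\lambda_a\,dq_a$, where the $\lambda_a$ come from the chain rule and $\lambda_b=1$. Put
\[
\varphi(T)=\sum_a a\lambda_aT^{a-1}\quad\text{if }q=p,\qquad
\varphi(T)=\sum_a\lambda_a\frac{T^{a-1}}{(a-1)!}\quad\text{if }q=h.
\]
We count zeros with multiplicity. Suppose first that $u=0$, and let $T^m$ be the lowest monomial of $\varphi$. Then $m<c$, so $1,\dots,m$ are among the $a_i$, and $\varphi$ has at most $k+2-m$ terms. By Descartes' rule it has at most $m+2(k+1-m)\le2k+2$ real zeros. Non-real zeros persist under small perturbations, and the leading term of $\varphi$ is fixed. By compactness, the bound $2k+2$ holds for all $x\in\overline O$ and all small $u$.

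If $q=p$, the coordinates of a critical point are zeros of $\varphi$, and we are done. If $q=h$, then $\partial_ih_a=\sum_jx_i^jh_{a-1-j}$, so they are zeros of
\[
R(T)=\sum_jR_jT^j,\qquad R_j=\sum_a\lambda_ah_{a-1-j}(x).
\]
Put $\widetilde R=\sum_jR_jT^j/j!$. Since $\prod_i(1-x_iy)^{-1}=\sum_mh_m(x)y^m$, we have $\varphi=\prod_i(1-x_i\frac d{dT})\widetilde R$. By Laguerre's theorem, dividing the $j$-th coefficient of a real polynomial by $j!$ does not decrease its number of real zeros. By the Hermite--Poulain theorem, neither does applying $1-x_i\frac d{dT}$. For both results see \cite{CC}. Hence $R$ has at most as many real zeros as $\varphi$.
\end{proof}

\subsection{The Lefschetz theorem}
We use a standard construction for a union $Y$ of open simplices in a finite simplicial complex. The \emph{core} of $Y$ is the subcomplex of the barycentric subdivision spanned by the barycentres of these simplices. Shrinking all other barycentric coordinates to zero is a deformation retraction of $Y$ onto its core, during which each point stays in its original open simplex. If $Y$ is closed, then it equals its core, and the same formula retracts a neighbourhood onto $Y$ while preserving closed simplices.

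\begin{theorem}\label{thm:main}
Let $X\subseteq\R^n$ be $\kappa$-thin, for instance one of the sets in Proposition \ref{prop:thin}. Then for every $r\geq1$ the pairs
\[
(X,\ X\cap\B_r)\qquad\text{and}\qquad\big(X/S_n,\ (X\cap\B_r)/S_n\big)
\]
are $(r-\kappa)$-connected. Moreover, every connected component of $X$ contains a point with at most $\kappa$ distinct coordinates.
\end{theorem}
\begin{proof}
Let $\alpha:(D^i,S^{i-1})\to(X\cap\C,X\cap\C\cap\B_r)$ be a map with $i\le r-\kappa$. Triangulate a large closed ball compatibly with $X$ and the faces. After retracting to the core, we may assume that $\alpha$ takes its values in a compact semi-algebraic set $K\subseteq X$. Put $S_0=\Lambda(K)\subseteq S$, and choose $R$ so that
\[
Q=\Lambda^{-1}(S_0)\cap\{\omega\le R\}
\]
contains $K$. Then $Q$ is a compact semi-algebraic subset of $X$. A second triangulation gives a retraction $\pi$ of a neighbourhood $\mathcal N$ of $Q$ onto $Q$ which preserves closed faces.

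Let $\psi\ge0$ be smooth with zero set $S_0$, and put $\Phi_0=M\psi\circ\Lambda+\omega$. The compact sets $\{\Phi_0\le R+3\delta\}$ decrease to $Q$ as $M\to\infty$ and $\delta\to0$. So we can fix $M$ and $\delta$ such that $O=\{\Phi_0<R+3\delta\}$ lies in $\mathcal N$. Choose a symmetric Morse function $\Phi$ on $O$, of defect at most $\kappa$, with $|\Phi-\Phi_0|<\delta$. For a regular value $c\in(R+\delta,R+2\delta)$, the set $\Omega=\{x\in O:\Phi(x)\le c\}$ is compact and $Q\subseteq\Omega\subseteq\mathcal N$.

By Theorem \ref{thm:morse}, $\alpha$ can be deformed into $\B_r$ within the pair $(\Omega\cap\C,\Omega\cap\C\cap\B_r)$. Composing with $\pi$ gives such a deformation within $Q\cap\C\subseteq X\cap\C$. For the last statement, apply the construction to a single point of $X$. Its component in $\Omega$ meets $\A_\kappa$, and $\pi$ preserves $\A_\kappa$.
\end{proof}

\begin{remark}
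With Proposition \ref{prop:thin}(3), the theorem is a topological form of the degree and half-degree principles. Applied to level sets in case (4), its last statement shows that a polynomial in any $k$ complete homogeneous symmetric polynomials takes all its values on $\A_{2k+2}$. For power sums, Riener \cite{Rie16} had obtained this with $2k+1$. For extrema of a single $h_a$, see \cite{BrP}.
\end{remark}

\begin{corollary}\label{cor:slice}
Let $\H_L(a)$ be a hyperbolic slice given by $k$ linear conditions, where $1\le k\le n$. The pair $\big(\H_L(a),\H_L(a)\cap\Gamma(\B_r)\big)$ is $(r-k-1)$-connected, and the Betti numbers satisfy $b_i(\H_L(a))\le n^{O(k+i)}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $X=\Gamma^{-1}(\H_L(a))$. For the bound we may assume $i\le n$. With $r=k+i+1$, the group $H_i(\H_L(a))$ is a quotient of $H_i(Y)$, where $Y=X\cap\W\cap\B_r\cap\{p_2\le R\}$ and $R$ is large. There are at most $n^{2r}$ faces in $\W\cap\B_r$. Filtering by their dimension bounds $b_i(Y)$ by the sum of the total Betti numbers of the intersections of $Y$ with these closed faces and with their boundaries. Each intersection is a basic closed semi-algebraic set in at most $2r$ variables, described by $O(r)$ polynomials of degree at most $n$. By Milnor's bound \cite{Mil64}, each contributes at most $n^{O(r)}$.
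\end{proof}

\subsection{Computing homology}
The input is a Boolean combination of sign conditions on symmetric polynomials. Each polynomial is written as an arithmetic formula in the symbols $e_a,p_a,h_a$, using $+,-,\times$ and binary integer constants. The number $n$ and the indices $a$ are written in unary. This includes sufficient polynomials given by their linear forms and by the list of coefficients of a polynomial in $k$ variables. A homology group is returned as a list of cyclic summands with multiplicities in binary.

\begin{theorem}\label{thm:alg}
Fix $\kappa$ and $\ell$. There is an algorithm of polynomial bit complexity which, given a description of a $\kappa$-thin set $X$, computes $H_i(X;\Z)$ and $H_i(X/S_n;\Z)$ for all $i\le\ell$.
\end{theorem}
\begin{proof}
Put $r=\kappa+\ell+1$ and $Y=X\cap\B_r\cap\W$. By Theorem \ref{thm:main}, it suffices to compute the homology of $Y$ and of $S_n\cdot Y=X\cap\B_r$.

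The map $(p_1,\dots,p_{4r})$ is injective on $\B_r\cap\W$. Indeed, the difference of the counting measures of two such points has at most $4r$ atoms, so it is zero if its moments of orders $0,\dots,4r-1$ vanish. The map is also proper. Composing each coordinate with $t\mapsto t/(1+|t|)$ gives a semi-algebraic embedding $\theta$ of $\B_r\cap\W$ in $[-1,1]^{4r}$.

On each of the at most $n^{2r}$ faces of $\B_r\cap\W$, the input polynomials become polynomials in at most $2r$ variables, of polynomially bounded degree and bit size. They can be expanded in polynomial time. In a fixed number of variables, quantifier elimination and the triangulation of a compact set compatibly with given semi-algebraic subsets take polynomial time \cite{SS}, \cite[Chapters 5 and 11]{BPR}. We can thus triangulate the cube compatibly with the images under $\theta$ of the intersections of $Y$ with the faces. Let $K$ be the core of $\theta(Y)$. Then $H_i(Y)=H_i(K)$.

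Let $K_j\subseteq K$ be the subcomplex on which $x_j=x_{j+1}$, and put $K^I=\bigcup_{j\in I}K_j$. The deformation of $Y$ onto $K$ preserves faces, so it extends equivariantly to $S_n\cdot Y$. Davis' formula for spaces glued from copies of a chamber along mirrors \cite[Theorem 8.1.2]{Dav} now gives
\[
H_i(S_n\cdot Y;\Z)\cong\bigoplus_{I\subseteq\{1,\dots,n-1\}}H_i(K,K^I;\Z)^{\oplus\beta(I)},
\]
where $\beta(I)$ is the number of permutations with descent set $I$. A point of $\B_r$ has fewer than $2r$ cuts, so $K^I=K$ when $|I|\ge2r$. At most $n^{2r}$ terms remain. For each of them, $\beta(I)$ is an alternating sum of $2^{|I|}$ multinomial coefficients, and $H_i(K,K^I;\Z)$ is obtained from Smith normal forms in polynomial time \cite{KB}.
\end{proof}

\section{Examples and lower bounds}\label{sec:ex}

Throughout this section $n$ is even, $\mu$ is a finite positive measure on $\R$ whose support is compact and infinite, and
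\[
F(x)=\int\prod_{i=1}^n(T-x_i)\,d\mu(T).
\]
This is a linear combination of $1,e_1,\dots,e_n$. So the sets $\{F\le c\}$ and $\{F\ge c\}$ are $2$-thin, and $\H(c)=\Gamma(\{F=c\})$ is a slice of codimension one. Call a face \emph{even} if all its blocks have even size, and let $\rho(x)$ be the number of blocks of $x$.

The existence and uniqueness statement in the next lemma is that of Gaussian quadrature with multiple nodes \cite{GO,Bar}. We include a short proof.

\begin{lemma}\label{lem:quad}
\begin{enumerate}
\item We have $|\nabla F|\to\infty$ along every sequence that tends to infinity and on which $F$ is bounded.
\item Every critical point of $F$ lies in an even face. Its Hessian is positive definite on $V_0$, and all its blocks are descending.
\item Every even face contains exactly one critical point, and this point minimizes $F$ on the face.
\end{enumerate}
\end{lemma}
\begin{proof}
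Let $f\ne0$ be real-rooted, with $\int f/(T-a)\,d\mu=0$ for every root $a$. We claim that all multiplicities of $f$ are even, so that $\int f\,d\mu\ne0$. Otherwise let $p$ be the product of the factors $T-a$ over the roots of odd multiplicity. Then $f/p$ has constant sign. By partial fractions it is a linear combination of the $f/(T-a)$, so its integral vanishes. This is a contradiction.

(1): Suppose that $F$ and $\nabla F$ are bounded on a sequence tending to infinity. Pass to a subsequence on which each coordinate converges in $[-\infty,\infty]$. Dividing $\prod_i(T-x_i)$ by the product of the $-x_i$ that tend to infinity gives, in the limit, a monic real-rooted polynomial $f$. It satisfies $\int f\,d\mu=0$ and $\int f/(T-a)\,d\mu=0$ for every root $a$, contrary to the claim.

(2): The claim applies to $f=\prod_i(T-x_i)$ at a critical point $x$. If $a_t$ is the value of $x$ on $J_t$, then $\gamma_t=\int f/(T-a_t)^2\,d\mu>0$. Now use \eqref{eq:hess}, whose first term is zero.

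(3): On a closed even face $F$ is non-negative, and the normalization in (1) shows that it is proper there. Hence every descending gradient line in an even face converges to a critical point $y$. By (2), the stable manifold of $y$ has dimension $\rho(y)$ and contains a neighbourhood of $y$ in the face of $y$, so locally it coincides with that face. The flow preserves faces, so $y$ lies in the face we started in. The basins of the critical points in this face are thus disjoint open sets covering a connected set. There is exactly one of them, and the statement follows.
\end{proof}

\begin{proposition}\label{prop:euler}
For every regular value $c$, the set $\{F\le c\}\cap\W$ is contractible. For regular values $c<c'$ we have
\begin{align*}
\chi(\{F\ge c\})-\chi(\{F\ge c'\})&=\sum_{x}(-1)^{\rho(x)},\\
\chi(\H(c))-\chi(\H(c'))&=\sum_{x\in\W}(-1)^{\rho(x)},
\end{align*}
where $x$ runs over the critical points with $c<F(x)<c'$.
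\end{proposition}
\begin{proof}
By Lemma \ref{lem:quad}, Lemma \ref{lem:handle} applies to $F$ and to $-F$. For $F$ and a critical point $x\in\W$, the set $D_x\cap\W$ is a cone over a non-empty simplex, attached along its base. This does not change the homotopy type, so $\{F\le c\}\cap\W$ is homotopy equivalent to $\W$. For $-F$, the disc $D_x$ has dimension $\rho(x)$ and lies in the face of $x$. This gives the first formula and its analogue in $\W$. Finally, the Mayer--Vietoris sequence of $\W$ gives $\chi(\H(c))=\chi(\{F\ge c\}\cap\W)$.
\end{proof}

We first show that $\B_r$ cannot be replaced by $\A_m$ in Theorem \ref{thm:main}, and that for $\kappa=2$ the connectivity in that theorem is optimal up to an additive constant.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For $2\le m\le n/2$ there is a $c$ such that $X=\{F\le c\}\cap\W$ is contractible, while $X\cap\A_m$ is disconnected.
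\item For $1\le r<n/2$ there is a $c$ such that, with $X=\{F\ge c\}\cap\W$, the pair $(X,X\cap\B_r)$ is not $(r+1)$-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Take a critical point $x\in\W$ with $m$ blocks. Near $x$ the set $\A_m$ is the face of $x$, so $x$ is a strict local minimum of $F$ on $\A_m$. For a regular value $c$ slightly above $F(x)$, the set $X\cap\A_m$ therefore has a bounded component. It is also unbounded: if $a$ lies to the left of the support of $\mu$, then $F(a,\dots,a,t)\to-\infty$ as $t\to\infty$.

(2): Take a critical point $x\in\W$ with $r+1$ blocks. All its cuts are even, so $x\notin\B_r$. Put $X_\pm=\{F\ge F(x)\pm\varepsilon\}\cap\W$. Each disc attached at this level lies in a single face, so $H_{r+1}(X_-,\,X_+\cup(X_-\cap\B_r))\ne0$. By the exact sequence of a triple and excision, one of the groups $H_{r+1}(X_-,X_-\cap\B_r)$ and $H_r(X_+,X_+\cap\B_r)$ is non-zero.
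\end{proof}

Next we choose $\mu$ so that the critical values encode subset sums. Let $a_1,\dots,a_M$ be positive integers with sum $A$, and write $a(J)=\sum_{j\in J}a_j$. Put
\[
n=4M,\qquad K=A(6M)^n,\qquad\varepsilon=\frac1{40nKA},\qquad P_j=\prod_{j'\ne j}(j-j')^4,
\]
where $j,j'\in\{1,\dots,M\}$. Let $\mu_j$ be the uniform probability measure on $[j-\varepsilon,j+\varepsilon]$, and set
\[
\mu=\sum_{j=1}^M\frac{9a_j}{P_j\varepsilon^4}\,\mu_j.
\]
The coefficients of $F$ are rational and can be computed in time polynomial in $M$ and $\log A$. For $J\subseteq\{1,\dots,M\}$, divide the $n$ indices into $M$ consecutive groups of four. Consider the face of $\W$ in which the $j$-th group forms two blocks of size two if $j\in J$, and one block otherwise. Let $x_J$ be its critical point.

\begin{lemma}\label{lem:gadget}
The critical points in $\W$ with value at most $2A$ are exactly the $x_J$, and
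\[
\big|F(x_J)-\big(\tfrac95A-a(J)\big)\big|<\tfrac14.
\]
\end{lemma}
\begin{proof}
Let $x\in\W$ lie in an even face, and put $f=\prod_i(T-x_i)\ge0$. Call $x$ \emph{clustered} if, for each $j$, four of its coordinates lie within $K\varepsilon$ of $j$. We claim that $F(x)\le2A$ forces $x$ to be clustered.

Direct integration gives $\int\log|T-y|\,d\mu_j\ge\log\max\{\varepsilon,|y-j|\}-1$ for all real $y$. By Jensen's inequality and $P_j\le M^n$,
\[
\prod_i\max\{\varepsilon,|x_i-j|\}\le3^n\int f\,d\mu_j\le A(3M)^n\varepsilon^4=2^{-n}K\varepsilon^4.
\]
If $\nu$ coordinates have distance less than $1/2$ from $j$, the left side is at least $2^{-n}\varepsilon^\nu$. Since $K\varepsilon<1$, we get $\nu\ge4$. This holds for all $j$, so $\nu=4$. For each of these four coordinates the left side is at least $2^{-n}\varepsilon^3|x_i-j|$, which proves the claim.

Now let $x$ be clustered, and let $q_j(t)$ be the product of the factors $t-(x_i-j)/\varepsilon$ over the $j$-th group. For $|T-j|\le\varepsilon$ and $x_i$ in another group $j'$, we have $T-x_i=(j-j')(1+\theta)$ with $|\theta|\le2K\varepsilon$. As all $q_j$ are non-negative,
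\[
F(x)=(1+\theta')\sum_ja_j\cdot\frac92\int_{-1}^1q_j(t)\,dt,\qquad|\theta'|\le4nK\varepsilon=\frac1{10A}.
\]
If $q_j=(t-u)^4$, then $\frac92\int q_j\ge\frac95$, with equality for $t^4$. If $q_j$ is the square of any monic quadratic, then $\frac92\int q_j\ge\frac45$, with equality for the squared Legendre polynomial $(t^2-\frac13)^2$.

These two choices give a clustered point in the face of $x_J$. By Lemma \ref{lem:quad}(3),
\[
F(x_J)\le\tfrac95A-a(J)+\tfrac9{50}\le2A.
\]
Hence $x_J$ is clustered, and so $F(x_J)\ge\frac95A-a(J)-\frac9{50}$. Conversely, a critical point in $\W$ with value at most $2A$ is clustered and has even blocks, so it is one of the $x_J$.
\end{proof}

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item For $n=4M$ with $M\ge2$, there is a hyperbolic slice of codimension one whose Betti numbers have sum at least $2^{M-1}/(M+1)$.
\item Computing the Euler characteristic of a hyperbolic slice given by one linear equation with integer coefficients is $\#\mathsf P$-hard under polynomial time Turing reductions. The same holds for sets $\{F\ge0\}\subseteq\R^n$, where $F$ is an integer linear combination of $1,e_1,\dots,e_n$.
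\end{enumerate}
\end{theorem}
\begin{proof}
For an integer $1\le b\le A$ put $c_\pm=\frac95A-b\pm\frac12$. By Lemma \ref{lem:gadget}, these are regular values, and the critical points in $\W$ between them are the $x_J$ with $a(J)=b$. Suppose that there are $N$ such sets $J$ and that all have the same size $m$. Each $x_J$ then has $M+m$ blocks and an orbit of size $n!/(24^{M-m}4^m)$. By Proposition \ref{prop:euler},
\[
|\chi(\H(c_-))-\chi(\H(c_+))|=N,\qquad
|\chi(\{F\ge c_-\})-\chi(\{F\ge c_+\})|=\frac{n!}{24^{M-m}4^m}\,N.
\]

For (1), take all $a_j=1$ and $b=\lfloor M/2\rfloor$. Then $N=\binom Mb\ge2^M/(M+1)$, and one of the two slices has $|\chi|\ge N/2$.

For (2), recall that counting the sets $J$ with $a(J)=b$ is $\#\mathsf P$-complete \cite{Sim}. For $m=1,\dots,M$, replace each $a_j$ by $a_j+A+1$ and $b$ by $b+m(A+1)$. The solutions of the new instance are the old solutions of size $m$. The displayed formulas recover their number from two Euler characteristics of either kind, and we sum over $m$.
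\end{proof}

\section{Conclusion and open questions}\label{sec:con}

For a fixed number of linear conditions, the homology of a hyperbolic slice in each fixed dimension has polynomially bounded rank and can be computed in polynomial time. Its full homology can be exponentially large and is $\#\mathsf P$-hard to compute. Several questions remain. Because Theorem \ref{thm:alg} uses a triangulation, the exponent of its running time grows quickly with $\kappa+\ell$. We do not know whether an exponent linear in $\kappa+\ell$, as suggested by Corollary \ref{cor:slice}, can be achieved. Proposition \ref{prop:sharp} settles the dependence of the connectivity on $r$ but not its dependence on $\kappa$. We also do not know whether sets defined by a few generators taken from different families, such as elementary symmetric polynomials together with power sums, satisfy a similar theorem. Finally, it would be interesting to find the analogue of the alternating skeleton for other finite reflection groups.

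\end{document}
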